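\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[british]{babel}
\usepackage[a4paper, margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\title{Sandpile avalanches in two and three dimensions are heavier than their last wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Pr{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\Av{\mathrm{Av}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\Cap{\mathrm{cap}}
\def\cC{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
We show that the total number of topplings in an avalanche of the stationary
Abelian sandpile on $\Z^d$, $d=2,3$, has tail exponent at most $d/(d+4)$.
This is strictly smaller than the exponent of the last wave, and it shows that
the exponent in $d=3$ differs from its mean-field value. The proof combines
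conservation of mass with a bound on the fluctuations of the heights.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study avalanches of the Abelian sandpile on $\Z^d$; the terminology is
explained in Section \ref{sec:background}. Let $\Pr$ be the infinite volume
stationary measure. Add one particle at the origin $o$ to a sample from $\Pr$
and stabilize. Write $\Av$ for the set of vertices that topple, and $S$ for the
number of topplings, counted with multiplicity. Our main result gives the
following lower bounds.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that the following hold.

(i) For $d=2,3$ and all $t\ge2$,
\begin{equation}
\label{e:main}
  \E[S\wedge t]\ge c\Big(\frac{t}{\log t}\Big)^{4/(d+4)}.
\end{equation}
In particular, $\E[S^a]=\infty$ for every $a>d/(d+4)$.

(ii) For $d=3$, all $|x|\ge2$ and all $t\ge2$,
\begin{equation*}
  \Pr[x\in\Av]\ge\frac{c}{|x|^{3/2}\log|x|},
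  \qquad
  \E\big[|\Av|\wedge t\big]\ge\frac{c\,t^{1/2}}{\log t}.
\end{equation*}
\end{theorem}

Thus, if $\Pr[S\ge t]=t^{-\tau+o(1)}$, then $\tau\le1/3$ in $d=2$ and
$\tau\le3/7$ in $d=3$. The mean-field value is $\tau=1/2$. Hutchcroft
\cite{Hutchcroft2020} established it for $d\ge5$, and it is correct up to
logarithmic factors in $d=4$ \cite{BHJ2017,HS2023}.

In low dimensions an avalanche consists of several waves \cite{IKP1994}. Each
wave has a spanning forest description, but their joint law is not understood.
The lower bounds of Bhupatiraju, Hanson and J\'arai \cite{BHJ2017} use only the
last wave. They give $\tau\le3/8$ in $d=2$ and $\tau\le(1+\alpha)/3$ in $d=3$,
where $\alpha\in[1/3,1)$ is the non-intersection exponent of loop-erased walk
and simple random walk. These are the true exponents of the last wave; see Li,
Liu and Shiraishi \cite{LLS2026}. Since $1/3<3/8$ and $3/7<4/9$, part (i) shows
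that in both dimensions the avalanche is heavier than its last wave by a power,
whatever the value of $\alpha$. In the other direction, Bou-Rabee
\cite{BouRabee2026} recently proved that avalanches in $d=2$ are finite.

The paper \cite{LLS2026} also announces that $\tau=1/3$ in $d=3$, together with
the exponent $1$ for the radius. Its lower bounds rest on an identity
\cite[Section 2.4]{LLS2026} that equates the probability of a given first wave
with a count of two-component spanning forests. That identity does not hold,
because the forests count all waves and not only first ones
\cite{IKP1994,BHJ2017}. Applied to the event that the wave contains a neighbour
of $o$, it would say that no later wave ever contains a neighbour of $o$. But
for the maximal configuration in $[-L,L]^d$ the second wave is $[-L+1,L-1]^d$.
The step that fails is the claim that the configuration preceding such a wave
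is recurrent. The spanning tree estimates and the upper bounds of
\cite{LLS2026} are not affected by this remark.

We fall short of determining the exponents, and we do not expect our bounds to
be sharp. Part (i) is an integrated bound rather than a pointwise bound on the
tail. Part (ii) improves the proven range $[1,2)$ of the toppling and radius
exponents to $[1,3/2]$. However, simulations \cite{Wilson2010} suggest
$\alpha\approx0.376$, in which case the last wave exponent $1+\alpha$ is the
better bound for these two quantities.

The idea of the proof is that a region cannot store more particles than its
mass fluctuations allow. It is in the spirit of the bound of Chayes, Chayes,
Fisher and Spencer \cite{CCFS1986} for disordered systems. For the divisible
sandpile, a similar link between the odometer and mass fluctuations appears in
\cite{LMPU2016}. Most of our work goes into the following estimate, in which
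$\Var_L$ refers to the stationary measure in the box of radius $L$.

\begin{theorem}
\label{thm:variance}
Let $d\in\{2,3\}$ and $R\ge2$. Suppose that $f:\Z^d\to[0,1]$ vanishes outside a
box $\Lambda$ of radius $R$, and that $|f(y)-f(y')|\le1/R$ whenever $y\sim y'$.
Then, for all sufficiently large $L$,
\begin{equation*}
  \Var_L\Big(\sum_z f(z)\eta(z)\Big)\le CR^d(\log R)^2 .
\end{equation*}
\end{theorem}

The height at $z$ is governed by the number $\delta_z$ of neighbours whose
path to the sink in the uniform spanning tree passes through $z$. This goes
back to Priezzhev \cite{Priezzhev1994}, and it is the starting point of the
height asymptotics of J\'arai and Sun \cite{JaraiSun2021}. We prove a two-site
inequality that compares height covariances with those of the $\delta_z$. We
then write $\delta_z$ as a count of cycles, as is done for the mean height in
\cite{LevinePeres2014,KasselWilson2016}.

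\subsection{Definitions and background}
\label{sec:background}

Let $V=[-L,L]^d\cap\Z^d$, and let $G$ be the graph obtained by gluing
$\Z^d\setminus V$ into a single vertex $s$, the \emph{sink}. We write $|\cdot|$
for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and
$B(w,\ell)=\{y:\|y-w\|\le\ell\}$. Constants $c,C$ depend only on $d$.

Let $\Delta$ be the matrix with entries $2d$ on the diagonal, $-1$ for
neighbours and $0$ otherwise. Its restriction to $U\subset V$ is $\Delta_U$. Put
$g=\Delta_V^{-1}$, and let $g_K$ be the restriction of $g$ to $K\times K$.

A sandpile $\eta:V\to\{0,1,\dots\}$ is \emph{stable} if $\eta<2d$ everywhere.
A vertex with at least $2d$ particles \emph{topples} by sending one along each
of its edges, and particles reaching $s$ disappear. The stabilization and the
\emph{odometer}, which records how often each vertex topples, do not depend on
the order of topplings.

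A stable $\eta$ is \emph{recurrent} if the following procedure burns every
vertex. Start with only $s$ burnt, and repeatedly burn a vertex $y$ for which
$\eta(y)$ is at least the number of edges from $y$ to unburnt vertices. The
order is immaterial. The same definitions apply to any finite graph with a
sink, and the number of recurrent sandpiles equals the number of spanning
trees. Adding a particle at $o$ and stabilizing permutes the recurrent
sandpiles, so it preserves the uniform measure $\Pr_L$ on them. See
\cite{Dhar1990,MajumdarDhar1992} for these facts.

The measures $\Pr_L$ converge weakly to $\Pr$ \cite{AthreyaJarai2004}.
Avalanches are $\Pr$-almost surely finite, by \cite{JaraiRedig2008} in $d=3$
and by \cite{BouRabee2026} in $d=2$. The event that the odometer equals a given
finitely supported function depends on finitely many heights. Hence the law of
the odometer under $\Pr_L$ converges in total variation to its law under $\Pr$.

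\subsection{Wilson's method}
\label{sec:wilson}

We also use $\Pr$ and $\E$ for the uniform spanning tree of $G$, oriented
towards $s$. Let $\pi(y)$ be the tree path from $y$ to $s$, and put
\begin{equation*}
  \delta_z=|\{b\in V: b\sim z,\ z\in\pi(b)\}|.
\end{equation*}
Wilson's method \cite{Wilson1996}, \cite[Chapter 4]{LyonsPeres2016} builds the
tree by successively attaching loop-erased random walks, started from the
vertices in any order. It applies equally to spanning forests rooted at
$K\cup\{s\}$, where $K\subset V$. The number of these forests is
$\det\Delta_{V\setminus K}=\det\Delta_V\,\det g_K$.

Give a walk of length $k$ the weight $(2d)^{-k}$. The total weight of the walks
in $V$ whose loop-erasure is the path $(v_1,\dots,v_k)$ equals
\begin{equation}
\label{e:LE}
  (2d)^{-(k-1)}\prod_{i=1}^k\frac1{1-F_i}=2d\,\det g_{\{v_1,\dots,v_k\}},
\end{equation}
where $F_i$ is the total weight of the excursions from $v_i$ back to $v_i$ in
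$V\setminus\{v_1,\dots,v_{i-1}\}$ \cite[Chapter 9]{LawlerLimic2010}.

The \emph{loop measure} $m$ gives mass $(2d)^{-k}/k$ to each closed walk of
length $k\ge1$. Suppose that a family of excursions from $v$ has total weight
$F$. Then the loops that visit $v$, and all of whose excursions from $v$ belong
to the family, have mass $\sum_{j\ge1}F^j/j=-\log(1-F)$.

\section{Proof of the main theorem}

Until Section \ref{sec:final} we fix $f$, $R$ and $\Lambda$ as in Theorem
\ref{thm:variance}, and take $L$ large depending on $\Lambda$.

\subsection{Preliminary}

Let $P_y$ be the law of simple random walk from $y$. For $z\in K\subset V$ put
\begin{equation*}
  e_K(z)=\sum_{y\sim z}P_y[\text{$s$ is hit before $K$}],
  \qquad \Cap(K)=\sum_{z\in K}e_K(z).
\end{equation*}
Capacity is monotone in $K$, and $e_K(z)$ decreases as $K$ grows. Therefore
\begin{equation}
\label{e:cap}
  \sum_{z\in K\cap Q}e_K(z)\le\Cap(K\cap Q)\le\Cap(Q),\qquad Q\subset V.
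\end{equation}
Set $h(\ell)=\log(L/\ell)$ if $d=2$, and $h(\ell)=1/\ell$ if $d=3$.

\begin{lemma}
\label{lem:rw}
Let $1\le\ell\le4R$, and let $w$ be within distance $2R$ of $\Lambda$.

(a) We have $\Cap(B(w,\ell))\le C/h(\ell)$, and $g(y,w)\le Ch(\ell)$ whenever
$\|y-w\|\ge\ell$.

(b) Let $K$ contain a path from $w$ to $s$, and let $b\sim w$. The probability
that a walk from $b$ reaches distance $\ell$ from $w$ before hitting $K$, and
then first hits $K$ at $w$, is at most $C/\ell$.

(c) If $d=3$, the loops that meet both $B(w,\ell)$ and $V\setminus B(w,2\ell)$
have $m$-mass at most $C$.
\end{lemma}

\begin{proof}
Part (a) is standard \cite[Chapters 4 and 6]{LawlerLimic2010}, and in $d=3$ it
implies (b).

In $d=2$, the Beurling estimate \cite{Kesten1987},
\cite[Section 6.8]{LawlerLimic2010} bounds the probability of reaching distance
$\ell/2$ before $K$ by $C\ell^{-1/2}$. From a point $y$ at distance $\ell$, the
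probability of first hitting $K$ at $w$ is
$\sum_{v\sim w}\Delta_{V\setminus K}^{-1}(v,y)$. Stop the walk from $v$ at
distance $\ell/2$ and apply the Beurling estimate again. The Green function
from the stopping point to $y$ is at most $C$, because $K$ crosses the annulus
at scale $\ell$ around $w$. So this probability is also at most $C\ell^{-1/2}$,
which proves (b).

For (c) we may replace $V$ by $\Z^3$. For $y,y'\in B(w,\ell)$, let $P(y,y')$ be
the probability that a walk from $y$, after leaving $B(w,2\ell)$, next enters
$B(w,\ell)$ at $y'$. The mass in question is
$\sum_{k\ge1}\mathrm{tr}(P^k)/k$. The row sums of $P$ are at most $1-c$. By the
Harnack inequality, $P(y,y')\le C\mu(y')$ for some $\mu$ of total mass at most
one. Hence $\mathrm{tr}(P^k)\le C(1-c)^{k-1}$.
\end{proof}

\subsection{A two-site inequality}

The proof of the next lemma burns in stages, as in
\cite{Priezzhev1994,JaraiWerning2014}.

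\begin{lemma}
\label{lem:twosite}
For distinct $z,w\in V$ we have
$\Cov_L(\eta(z),\eta(w))\le\frac14\Cov(\delta_z,\delta_w)$.
\end{lemma}

\begin{proof}
Consider a spanning forest rooted at $\{s,z,w\}$, with components
$A_s,A_z,A_w$. Let $p$ and $p'$ be the numbers of edges from $z$ and from $w$
to $A_s$. Let $q$ be the number of edges from $z$ to $A_w$, and $q'$ the number
from $w$ to $A_z$. Put $a=p+q$ and $a'=p'+q'$. Call a pair $(t,t')$
\emph{admissible} if
\begin{equation*}
  1\le t\le a,\qquad 1\le t'\le a',\qquad\text{and}\qquad
  t\le p\ \text{ or }\ t'\le p'.
\end{equation*}
We claim that the number of recurrent sandpiles with $\eta(z)=2d-t$ and
$\eta(w)=2d-t'$ equals the number of forests for which $(t,t')$ is admissible.

To see this, burn as much as possible without burning $z$ or $w$, and call the
burnt set $A_s$. Next burn $z$ if possible, and otherwise $w$, and continue
without burning the other one. Finally burn the other one and the remaining
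vertices. Let $A_z$ and $A_w$ be the sets burnt in the stages that begin with
$z$ and $w$.

Fix such a partition and the values $t,t'$. The vertices $z$ and $w$ can be
burnt at their turns exactly when $(t,t')$ is admissible, and their order is
then determined. For each of the three sets $A$, subtract from the height of
each non-root $y\in A$ the number of edges from $y$ to the sets of later
stages. The resulting sandpile is stable on the induced graph $G[A]$ exactly
when these vertices are stable and do not burn at an earlier stage. It is
recurrent on $G[A]$, with the root as sink, exactly when in addition they all
burn at their own stage. So the number of sandpiles producing the partition is
the product of the numbers of spanning trees of the three induced graphs. This
is the number of forests with these components, and the claim follows.

Summing over the admissible pairs of a given forest, we get
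\begin{equation}
\label{e:heights}
\begin{split}
  \sum(2t-1)&=a^2p'+p^2q',\\
  \sum(2t-1)(2t'-1)&=a^2p'^2+p^2a'^2-p^2p'^2 .
\end{split}
\end{equation}

On the other hand, each spanning tree arises from exactly one forest by adding
an outgoing edge at $z$ and one at $w$. Put $n_z=2d-\delta_z$ and
$n_w=2d-\delta_w$. There are $pp'$ ways to attach both vertices to $A_s$, and
then $(n_z,n_w)=(a,a')$. There are $pq'$ ways to attach $z$ to $A_s$ and $w$ to
$A_z$, giving $(p,a')$. There are $qp'$ ways to attach $w$ to $A_s$ and $z$ to
$A_w$, giving $(a,p')$. Summing over these trees,
\begin{equation}
\label{e:trees}
\begin{split}
  \sum n_z&=a^2p'+p^2q',\\
  \sum n_zn_w&=a^2p'^2+p^2a'^2-p^2p'^2+pp'qq'.
\end{split}
\end{equation}

Now sum \eqref{e:heights} and \eqref{e:trees} over all forests. With
$t=2d-\eta(z)$ and $t'=2d-\eta(w)$ we obtain $\E_L[2t-1]=\E[n_z]$, and by
symmetry $\E_L[2t'-1]=\E[n_w]$. Since $pp'qq'\ge0$, we also obtain
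$\E_L[(2t-1)(2t'-1)]\le\E[n_zn_w]$. The lemma follows.
\end{proof}

Put $X=\sum_zf(z)\delta_z$. Since $f\ge0$ and the heights are bounded, Lemma
\ref{lem:twosite} gives
\begin{equation}
\label{e:reduce}
  \Var_L\Big(\sum_zf(z)\eta(z)\Big)\le\frac14\Var(X)+CR^d .
\end{equation}

\subsection{Cycle estimates}

By a \emph{cycle} we mean an oriented simple cycle $\gamma$ in $V$, where an
edge traversed back and forth counts as a cycle of length two. We also write
$\gamma$ for its vertex set. For $z\in\gamma$, let $J(\gamma,z)$ be the
indicator that the tree contains every oriented edge of $\gamma$ except the one
leaving $z$. When $J(\gamma,z)=1$, we say that $\gamma$ is \emph{present with
top} $z$. The \emph{size} of $(\gamma,z)$ is $\max_{y\in\gamma}\|y-z\|$. We have
\begin{equation*}
  \delta_z=\sum_{\gamma\ni z}J(\gamma,z),
  \qquad I(\gamma):=\sum_{z\in\gamma}J(\gamma,z)\in\{0,1\}.
\end{equation*}

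\begin{lemma}
\label{lem:cycles}
(a) $\E[J(\gamma,z)]=e_\gamma(z)\det g_\gamma$.

(b) If $\gamma$ and $\gamma'$ are disjoint, then
$\Cov(I(\gamma),I(\gamma'))\le0$.

(c) Let $\gamma$ and $\gamma'$ be disjoint. Suppose that a walk from any vertex
of either cycle hits the other one before $s$ with probability at most
$\theta<1$. Then
\begin{equation*}
  \E[J(\gamma,z)J(\gamma',w)]
  \le(1-\theta)^{-2}\,\E[J(\gamma,z)]\,\E[J(\gamma',w)].
\end{equation*}
\end{lemma}

\begin{proof}
(a) A tree with $J(\gamma,z)=1$ amounts to a forest rooted at $\gamma\cup\{s\}$
together with an edge from $z$ to the component of $s$. The formula now follows
from Wilson's method.

(b) The trees with $I(\gamma)=1$ are in bijection with the spanning trees of
the graph in which $\gamma$ is contracted to a point. So are the trees
containing a fixed unoriented path that spans $\gamma$. The same holds when
both cycles are contracted. The claim therefore follows from the negative
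association of the edges of the uniform spanning tree \cite{FederMihail1992},
\cite[Section 4.2]{LyonsPeres2016}.

(c) Put $K=\gamma\cup\gamma'$. Contract each cycle to a point, and keep as its
outgoing edges only those at $z$, respectively $w$. The directed matrix-tree
theorem and a Schur complement show that the left hand side is
$\det g_K\det N$, for a $2\times2$ matrix $N$ with non-positive off-diagonal
entries. The first diagonal entry is
\begin{equation*}
  N_{11}=\sum_{y\sim z}P_y[\text{$\gamma'\cup\{s\}$ is hit before $\gamma$}].
\end{equation*}
The strong Markov property gives $N_{11}-e_\gamma(z)\le\theta N_{11}$, and
likewise $N_{22}-e_{\gamma'}(w)\le\theta N_{22}$. Finally,
$\det N\le N_{11}N_{22}$, and $\det g_K\le\det g_\gamma\det g_{\gamma'}$ by
Fischer's inequality.
\end{proof}

Let $\Omega$ be the expected number of ordered pairs of present cycles
$(\gamma,z),(\gamma',w)$ such that $z,w\in\Lambda$ and $w\in\gamma$. Equal
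pairs are included.

\begin{lemma}
\label{lem:overlap}
We have $\Omega\le CR^d\log R$.
\end{lemma}

\begin{proof}
At most $2d$ present cycles have a given top. By Lemma \ref{lem:cycles}(a) and
\eqref{e:cap},
\begin{equation*}
  \Omega\le2d\sum_{w\in\Lambda}\sum_{\gamma\ni w}
  \Cap(\gamma\cap\Lambda)\det g_\gamma .
\end{equation*}
Fix $w$. For each power of two $\ell\le R$, consider the cycles whose maximal
distance from $w$ lies in $[\ell,2\ell)$, or in $[\ell,\infty)$ for the largest
such $\ell$. They satisfy $\gamma\cap\Lambda\subset B(w,4\ell)$, so
$\Cap(\gamma\cap\Lambda)\le C/h(\ell)$.

By \eqref{e:LE}, $\det g_\gamma$ is the weight of the closed walks from $w$
whose loop-erasure, taken before the last step, is $\gamma$. So the sum of
$\det g_\gamma$ over the class is at most the weight of the closed walks from
$w$ that reach distance $\ell$. This is at most $Ch(\ell)$ by Lemma
\ref{lem:rw}(a). Each of the $O(\log R)$ classes thus contributes at most $C$.
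\end{proof}

\begin{lemma}
\label{lem:conditional}
Let $1\le\ell\le R$ and $b\in V$, let $w$ be within distance $R$ of $\Lambda$,
and condition on $\pi(b)$. If $w\notin\pi(b)$, then the expected number of
present cycles with top $w$ and size at least $\ell$ is at most $C/\ell$. The
same bound holds without conditioning.
\end{lemma}

\begin{proof}
Continue Wilson's method from $w$, and then from a neighbour $b'$ of $w$. For
$b'$ to produce such a cycle, its walk must reach distance $\ell$ from $w$ and
then hit the current tree at $w$. Now apply Lemma \ref{lem:rw}(b).
\end{proof}

\begin{lemma}
\label{lem:large}
Let $1\le\ell\le R$ and $v\in\Lambda$. The expected number of present cycles
with top in $B(v,\ell)$ and size at least $\ell$ is at most $C\ell$.
\end{lemma}

\begin{proof}
In $d=2$ this follows from Lemma \ref{lem:conditional}. Let $d=3$. We may
assume $\ell\ge8$. Cover $B(v,\ell)$ by a bounded number of boxes
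$Q=B(w,\ell')$, where $\ell'=\lfloor\ell/4\rfloor$. Let $\cC$ be the family of
cycles that meet both $Q$ and $Q'=V\setminus B(w,2\ell')$. Every cycle with top
in $Q$ and size at least $\ell$ belongs to $\cC$. By Lemma
\ref{lem:cycles}(a), \eqref{e:cap} and Lemma \ref{lem:rw}(a), it is enough to
show that
\begin{equation}
\label{e:Z}
  Z:=\sum_{\gamma\in\cC}\det g_\gamma\le C .
\end{equation}

We use the cycle popping form of Wilson's method
\cite[Section 4.1]{LyonsPeres2016}. Each vertex carries a stack of independent
uniform arrows. Pop only the cycles that are not in $\cC$, until none of them
is visible. The final visible configuration is uniform among the arrow
configurations that have no cycle outside $\cC$. The proof is that of Wilson's
theorem: the popped cycles do not depend on the order of popping, and any such
configuration can lie beneath them. See also \cite{GJL2019}.

Among these configurations, $\det\Delta_V$ are trees and $Z\det\Delta_V$ have
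exactly one cycle. So the final configuration is a tree with probability at
most $1/(1+Z)$. It is certainly a tree if the walks in Wilson's method erase no
cycle of $\cC$, and we now bound the probability of this from below.

Condition on the tree that these walks produce, and list its vertices
$v_1,v_2,\dots$ in the order in which they are added. As in \eqref{e:LE}, the
erased parts of the walks consist of independent sequences of excursions from
$v_i$ in $V\setminus\{v_1,\dots,v_{i-1}\}$. Every erased cycle lies within a
single excursion. Let $F_i$ be the total weight of the excursions from $v_i$,
and $F_i'$ the weight of those that do not meet both $Q$ and $Q'$. The
conditional probability that no excursion meets both sets is
\begin{equation*}
  \prod_i\frac{1-F_i}{1-F_i'}
  \ge\exp\big(-m(\text{loops that meet $Q$ and $Q'$})\big)\ge c .
\end{equation*}
For the first inequality, $\log\frac{1-F_i'}{1-F_i}$ is the mass of a set of
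loops that meet both sets, visit $v_i$ and avoid $v_1,\dots,v_{i-1}$. These
sets of loops are disjoint for different $i$. The second inequality is Lemma
\ref{lem:rw}(c). Hence $1/(1+Z)\ge c$, which is \eqref{e:Z}.
\end{proof}

\subsection{Upper bound on the variance}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
By \eqref{e:reduce} it is enough to bound $\Var(X)$. Put
$f_*(\gamma)=\min_{y\in\gamma}f(y)$, and write
\begin{equation*}
  X=X_0+\sum_\ell X_\ell,\qquad
  X_0=\sum_\gamma f_*(\gamma)I(\gamma),\qquad
  X_\ell=\sum_{(\gamma,z)}\big(f(z)-f_*(\gamma)\big)J(\gamma,z).
\end{equation*}
Here $\ell$ runs over the powers of two in $[1,R]$. The sum defining $X_\ell$
is over the pairs $(\gamma,z)$ with size in $[\ell,2\ell)$, or in
$[\ell,\infty)$ for the largest $\ell$. Its coefficients lie in $[0,C\ell/R]$
and vanish unless $z\in\Lambda$.

\emph{The term $X_0$.} Only cycles inside $\Lambda$ contribute, and by Lemma
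\ref{lem:cycles}(b) disjoint pairs have non-positive covariance. Suppose that
two present cycles share a vertex $y$. Both tops lie on $\pi(y)$, and each
cycle contains the part of $\pi(y)$ from $y$ to its top. So one of the tops
belongs to the other cycle. Therefore
\begin{equation}
\label{e:X0}
  \Var(X_0)\le2\Omega .
\end{equation}

\emph{Close pairs.} For $D\ge1$, consider the ordered pairs of present cycles
$(\gamma,z),(\gamma',w)$ of size at least $\ell$, with $z,w\in\Lambda$ and
$\|z-w\|\le D$. We claim that their expected number is at most
\begin{equation}
\label{e:close}
  2\Omega+C(RD/\ell)^d .
\end{equation}

The pairs with $w\in\gamma$ or $z\in\gamma'$ contribute at most $2\Omega$. For
the remaining pairs, let $b$ be the successor of $z$ on $\gamma$, and $b'$ the
successor of $w$ on $\gamma'$. If $w\in\pi(b)$, then $w$ comes strictly after
$z$ on $\pi(z)$. If $z\in\pi(b')$, then $z$ comes strictly after $w$ on
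$\pi(w)$. These cannot both happen, so by symmetry we may count the pairs with
$w\notin\pi(b)$, at the cost of a factor of two.

The presence of $(\gamma,z)$ is determined by $\pi(b)$. By Lemma
\ref{lem:large}, the expected number of choices of $(\gamma,z)$ is at most
$C(R/\ell)^d\ell$. Given $\pi(b)$, Lemma \ref{lem:conditional} bounds the
expected number of choices of $(\gamma',w)$ by $CD^d/\ell$. This proves
\eqref{e:close}.

If $d=2$, we take $D=2R$, which covers all pairs, and get
\begin{equation}
\label{e:Xl}
  \Var(X_\ell)\le C(\ell/R)^2\,\Omega+CR^d .
\end{equation}

\emph{Distant pairs.} If $d=3$, we take $D=C_0\ell$ for a large constant $C_0$.
The close pairs then contribute at most the right hand side of \eqref{e:Xl} to
$\Var(X_\ell)$. For the largest $\ell$ there are no other pairs.

For smaller $\ell$, the cycles of a pair with $\|z-w\|>C_0\ell$ lie in
$B(z,2\ell)$ and $B(w,2\ell)$. So Lemma \ref{lem:cycles}(c) applies with
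$\theta=C\ell/\|z-w\|\le1/2$, and gives
\begin{equation*}
  \Cov\big(J(\gamma,z),J(\gamma',w)\big)
  \le\frac{C\ell}{\|z-w\|}\,\E[J(\gamma,z)]\,\E[J(\gamma',w)].
\end{equation*}
Cover $\Lambda$ by a grid of $O((R/\ell)^3)$ boxes of radius $\ell$, and apply
Lemma \ref{lem:large} to each box. The distant pairs contribute at most
\begin{equation*}
  C\Big(\frac\ell R\Big)^2\Big(\frac R\ell\Big)^3\ell^2
  \sum_{k\in\Z^3:\,1\le\|k\|\le CR/\ell}\frac1{\|k\|}
  \le\frac{CR^3}{\ell}.
\end{equation*}
Hence \eqref{e:Xl} holds in $d=3$ as well.

By \eqref{e:X0}, \eqref{e:Xl}, Lemma \ref{lem:overlap} and the triangle
inequality in $L^2$,
\begin{equation*}
  \Var(X)^{1/2}\le C\Omega^{1/2}+CR^{d/2}\log R\le CR^{d/2}\log R. \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the lower bounds}
\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma(r)=-(2\pi)^{-1}\log r$ if $d=2$, and $\Gamma(r)=(4\pi r)^{-1}$ if
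$d=3$. There is a function $\phi$ on $\Z^d$ with $\Delta\phi=\mathbf 1_o$ and
\begin{equation}
\label{e:phi}
  \phi(y)=\Gamma(|y|)+O(|y|^{-d}),\qquad|y|\to\infty;
\end{equation}
see \cite[Chapter 4]{LawlerLimic2010}. Let $R=2^k$ be large, let $|x|\le R/4$,
and define
\begin{equation*}
  f(y)=\big(\phi(y-x)-\Gamma(R)\big)_+ .
\end{equation*}
By \eqref{e:phi}, $f$ has finite support and $f(o)\ge cR^{2-d}$. Moreover,
\begin{equation}
\label{e:sub}
  \Delta f\le\mathbf 1_x .
\end{equation}
Indeed, $\Delta f(y)\le0$ where $f(y)=0$, and $\Delta f(y)\le\Delta\phi(y-x)$
where $f(y)>0$.

We first bound the fluctuations of $\langle f,\eta\rangle=\sum_yf(y)\eta(y)$.
Fix a large constant $j_0$. Write $f=\sum_{j=j_0}^kf_j$, where
$f_{j_0}(y)=(\phi(y-x)-\Gamma(2^{j_0}))_+$, and for $j>j_0$,
\begin{equation*}
  f_j(y)=\big(\phi(y-x)-\Gamma(2^j)\big)_+\wedge
  \big(\Gamma(2^{j-1})-\Gamma(2^j)\big).
\end{equation*}
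The function $f_{j_0}$ is bounded and has bounded support. For $j>j_0$,
\eqref{e:phi} shows that $f_j$ vanishes outside $B(x,2^{j+1})$, is at most
$C2^{j(2-d)}$, and changes by at most $C2^{j(1-d)}$ along an edge. Theorem
\ref{thm:variance} applies to a multiple of each $f_j$. So, for large $L$,
\begin{equation}
\label{e:sigma}
  \Var_L(\langle f,\eta\rangle)^{1/2}
  \le C\sum_{j\le k}j\,2^{j(2-d/2)}\le CR^{2-d/2}\log R .
\end{equation}

Now let $\eta_0$ have law $\Pr_L$, and obtain $\eta_i$ from $\eta_{i-1}$ by
adding a particle at $o$ and stabilizing. Every $\eta_i$ has law $\Pr_L$. Let
$\Av_i$ and $S_i$ be the toppled set and the number of topplings at step $i$,
and let $u$ be the total odometer of the first $n$ steps. Then
$\eta_n=\eta_0+n\mathbf 1_o-\Delta_Vu$. Pair this identity with $f$, and use
\eqref{e:sub} and $u\ge0$:
\begin{equation*}
  u(x)\ge\langle\Delta f,u\rangle
  =nf(o)+\langle f,\eta_0\rangle-\langle f,\eta_n\rangle .
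\end{equation*}
The difference of the last two terms has mean zero, and its standard deviation
is at most twice the bound in \eqref{e:sigma}. Take
$n=\lceil C_1R^{d/2}\log R\rceil$ with $C_1$ large. Chebyshev's inequality gives
\begin{equation}
\label{e:key}
  \Pr_L\big[u(x)\ge cnR^{2-d}\big]\ge\frac34,\qquad|x|\le R/4 .
\end{equation}

We prove (i). By \eqref{e:key}, with probability at least $1/2$ the inequality
$u(x)\ge cnR^{2-d}$ holds for at least half of the vertices with $|x|\le R/4$.
On this event $S_1+\dots+S_n\ge t_R:=c_1nR^2$, for a constant $c_1>0$. Therefore
\begin{equation*}
  n\,\E_L[S\wedge t_R]\ge\E_L\big[(S_1+\dots+S_n)\wedge t_R\big]\ge t_R/2 .
\end{equation*}
Letting $L\to\infty$, we get $\E[S\wedge t_R]\ge c_1R^2/2$. Since $t_R$ is of
order $R^{(d+4)/2}\log R$, this is \eqref{e:main} for $t=t_R$. Monotonicity in
$t$ extends it to all large $t$. Bounded $t$ are covered by decreasing $c$,
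because $\Pr[S\ge1]>0$.

For $d/(d+4)<a\le1$ we have $S\wedge t\le S^at^{1-a}$. Letting $t\to\infty$ in
\eqref{e:main} shows that $\E[S^a]=\infty$, and larger $a$ follow.

We prove (ii). If $u(x)>0$, then $x\in\Av_i$ for some $i\le n$. So
\eqref{e:key} gives $n\Pr_L[x\in\Av]\ge3/4$. Letting $L\to\infty$,
\begin{equation*}
  \Pr[x\in\Av]\ge\frac{c}{R^{3/2}\log R},\qquad|x|\le R/4 .
\end{equation*}
Taking $R$ of order $|x|$ proves the first bound. For the second, choose $R$ of
order $t^{1/3}$ so that the ball $\{|x|\le R/4\}$ has at most $t$ vertices, and
sum over this ball.
\end{proof}

\end{document}
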